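\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{addendum}[theorem]{Addendum}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\bL{\mathbf L}
\def\bU{\mathbf U}
\def\bv{\mathbf v}
\def\bs{\mathbf s}
\def\CF{\mathcal F}
\def\CN{\mathcal N}
\def\NS{\operatorname{NS}}
\def\rank{\operatorname{rk}}
\def\discr{\operatorname{discr}}

\title{Real conics in smooth quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a smooth real quartic surface has at most $656$ real conics, provided that it has no real curves of odd degree and its real part is not a connected surface of genus~$9$. This bound is sharp. We also show that, under a congruence condition on the determinant of the N\'eron--Severi lattice, a smooth complex quartic has either at most $656$ or exactly $728$ conics. The proofs use the Sperner property of minuscule orbits and need no computer.
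\end{abstract}

\maketitle

\section{Introduction}\label{S.intro}

We work over~$\C$. A \emph{quartic} is a smooth surface $X\subset\mathbb P^3$ of degree~$4$.

Barth and Bauer~\cite{BB} and Bauer~\cite{Bauer} found quartics with $352$ and $432$ conics. Degtyarev~\cite{D.Kummer} classified the configurations of conics on the quartics containing $16$ disjoint ones. In this family, the maxima are $800$ over~$\C$ and $560$ over~$\R$. Later he proved that $800$ is the maximum for all quartics and listed those with at least $720$ conics~\cite{D.quartics}. The real problem was left open: according to~\cite{D.quartics}, the maximal number of real conics lies between $656$ and $718$. By comparison, the real maxima are known for lines on quartics ($56$, see~\cite{DIS}) and for conics on sextic $K3$-surfaces ($261$, see~\cite{D.sextics}).

In this paper we prove that $656$ is the sharp bound for a large class of real quartics. We do not close the gap for all real quartics: the remaining cases are described in Addendum~\ref{ad.rest}.

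\subsection{A few basic concepts}\label{s.notions}
As in~\cite{D.Kummer}, a \emph{conic} is either a smooth conic or a pair of intersecting lines. Let $h\in\NS(X)$ be the class of a plane section. Conics correspond bijectively to the classes $c\in\NS(X)$ with $c^2=-2$ and $c\cdot h=2$.

For a primitive sublattice $N\subset\NS(X)$ containing~$h$, we define the \emph{reduced determinant}
\[
n(N):=\begin{cases}
\frac14|\det N|&\text{if $h\cdot N\subset2\Z$},\\
|\det N|&\text{otherwise}.
\end{cases}
\]

If $X$ is real, we write $\tau$ for the complex conjugation and $X_\R$ for the real part. A conic is real if and only if its class lies in
\[
\NS_\R(X):=\{x\in\NS(X)\mid\tau_*x=-x\}.
\]
A real conic is not required to have real points.

\subsection{Principal results}\label{s.results}

\begin{theorem}[see \S\ref{proof.real} and \S\ref{s.examples}]\label{th.real}
Let $X$ be a real quartic without real curves of odd degree, and assume that $X_\R$ is not a connected surface of genus~$9$. Then $X$ has at most $656$ real conics. This bound is attained, with all conics irreducible, by a quartic with the transcendental lattice $[2,0,122]$.
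\end{theorem}

The same bound appears over~$\C$, with one exceptional value.

\begin{theorem}[see \S\ref{proof.complex} and \S\ref{s.examples}]\label{th.complex}
Let $X$ be a quartic, and let $N\subset\NS(X)$ be a primitive sublattice containing~$h$, e.g., $N=\NS(X)$. If $n(N)\not\equiv0,4,7\bmod8$, then either
\begin{enumerate}
\item $N$ contains at most $656$ conics, or
\item $\rank N=20$, $n(N)=49$, and $N$ contains exactly $728$ conics.
\end{enumerate}
Both values $656$ and $728$ occur.
\end{theorem}

None of the three residues can be allowed. The quartics with $800$ and $704$ conics in~\cite{D.Kummer} have $n=40$ and $n=52$, respectively. The quartic $X''_{60}$ of~\cite{DIS} has $n=55$ and $680$ conics, see~\cite{D.quartics}.

\begin{addendum}[see \S\ref{proof.rest}]\label{ad.rest}
If a real quartic~$X$ has more than $656$ real conics, then $X_\R$ has Euler characteristic $-16$ or $-18$, and either
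\begin{enumerate}
\item $\rank\NS_\R(X)=19$ and $n(\NS_\R(X))\equiv0\bmod4$, or
\item $\rank\NS_\R(X)=20$ and the transcendental lattice of~$X$ is $[2,1,c]$ with $c\equiv0\bmod4$ or $[2,0,c]$ with $c\equiv0,6\bmod8$.
\end{enumerate}
\end{addendum}

These statements are derived from the following one. For a positive definite lattice~$S$, we denote by $\CF(S)$ the set of its vectors of square~$3$.

\begin{theorem}[see \S\ref{S.sperner} and \S\ref{S.small}]\label{th.lattice}
Let $U$ be a positive definite unimodular lattice of rank~$21$, and let $S\subset U$ be a primitive sublattice of rank at most~$19$ without vectors of square $1$ or~$2$. Then either $|\CF(S)|\le656$, or
\[
|\CF(S)|=728,\qquad\rank S=19,\qquad\discr S\cong(\Z/7)^2.
\]
\end{theorem}

\subsection{Contents of the paper}
In \S\ref{S.reduction}, we turn conics into vectors of square~$3$ in a unimodular lattice of rank~$21$. The use of definite unimodular lattices in the study of $K3$-surfaces goes back to Nishiyama~\cite{Nishiyama} and Kond\=o~\cite{Kondo}. Degtyarev~\cite{D.sextics,D.quartics} applied it to conics, estimating their number orbit by orbit with the aid of a computer.

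In rank~$21$ the root systems are large, and in \S\ref{S.sperner} we estimate the orbits by Stanley's Sperner theorem~\cite{Stanley}, which he used in a similar way for subset sums. Two lattices require a finer argument, given in \S\ref{S.small}. The geometric statements are proved in \S\ref{S.proofs}. No computational results of \cite{D.Kummer,D.quartics} are used in the proofs.

\subsection{Common notation}
Lattices are integral and nondegenerate, but \emph{not necessarily even}. For a lattice~$L$,
\begin{itemize}
\item $\discr L:=L^\vee\!/L$ is equipped with its $\Q/\Z$-valued \emph{bilinear} form;
\item $L(a)$ is the same group with the form multiplied by~$a$;
\item $L_p:=L\otimes\Z_p$;
\item a \emph{root} is a vector of square $+2$.
\end{itemize}
The root lattices $A_n$, $D_n$, $E_n$ are positive definite. We write $[a]$ for the rank~$1$ lattice with a generator of square~$a$, and $[a,b,c]$ for $\Z u+\Z v$ with $u^2=a$, $u\cdot v=b$, $v^2=c$. Finally, $\bU:=[0,1,0]$, and $\bL:=H_2(X;\Z)$ is the even unimodular lattice of signature $(3,19)$.

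\section{The reduction}\label{S.reduction}

\subsection{The odd neighbor}\label{s.neighbor}
Let $X$ and $N\ni h$ be as in \S\ref{s.notions}. Put $\hbar:=\frac12h$ and
\[
M:=\{x\in\bL\mid x\cdot h\in2\Z\}+\Z\hbar.
\]
This lattice is unimodular, and its vectors of even square are exactly those lying in~$\bL$. Since $\hbar^2=1$, we have $M=\Z\hbar\oplus M'$, where $M'$ is unimodular of signature $(2,19)$. Define a positive definite lattice~$S$ and a lattice~$T'$ by
\[
S(-1):=M'\cap(N\otimes\Q),\qquad T':=S(-1)^\perp\subset M'.
\]
Then $T'$ has two positive squares, its even sublattice is $N^\perp\subset\bL$, and
\begin{equation}\label{eq.discr}
\rank S+\rank T'=21,\qquad\discr S\cong\discr T'.
\end{equation}

\begin{lemma}\label{lem.S}
One has $\rank S=\rank N-1$ and $\det S=n(N)$. The lattice~$S$ has no vectors of square $1$ or~$2$, and $v\mapsto\hbar+v$ is a bijection from $\CF(S)$ onto the set of conics in~$N$. If $h\cdot N\subset2\Z$, then $T'$ is odd.
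\end{lemma}

\begin{proof}
The lattice $\Z\hbar\oplus S(-1)$ is an index~$2$ extension of the sublattice of classes of even degree in~$N$. This gives the rank and the determinant.

A vector $v\in S$ of even square lies in~$N$. If the square is odd, then $\hbar+v\in N$. Hence, a vector of square~$2$ would give a $(-2)$-class of degree~$0$, and a vector of square~$1$ would give an isotropic class of degree~$2$. Neither exists on a quartic~\cite{SD}. The vectors of square~$3$ correspond to the $(-2)$-classes of degree~$2$.

If $h\cdot N\subset2\Z$, then $\hbar\in N^\vee$ is the projection of some $x\in\bL$. The vector $x-\hbar\in T'$ has odd square $x^2-1$.
\end{proof}

\begin{lemma}[Delsarte, Goethals, Seidel~\cite{DGS}]\label{lem.17}
If $\rank S\le17$, then $|\CF(S)|\le646$.
\end{lemma}

\begin{proof}
Regard $\CF(S)$ as a subset of a sphere in $\R^{17}$. If $w\ne\pm v$, then $v\cdot w\in\{0,\pm1\}$. The polynomial $f(t):=t^2(t^2-\frac19)$ has nonnegative Gegenbauer coefficients in dimension~$17$, the constant one being $f_0=8/(9\cdot17\cdot19)$. Summing $f(\frac13v\cdot w)$ over all pairs, we get $f_0|\CF(S)|^2\le2f(1)|\CF(S)|$.
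\end{proof}

\subsection{Embedding in rank $21$}\label{s.embedding}
Call a $\Z_2$-lattice $B$ of rank~$2$ \emph{flexible} if there is a $\Z_2$-lattice $B'$ with the same rank, determinant, and discriminant form, but with the opposite Hasse invariant. The lattices $B$ and $B(-1)$ are flexible simultaneously.

\begin{lemma}\label{lem.flexible}
The lattice $B$ is flexible in each of the following cases:
\begin{enumerate}
\item $\det B\equiv1,2,3,5,6\bmod8$;
\item $B=[2,0,c]$ with $c\equiv2,4\bmod8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to $B(a)$ multiplies the Hasse invariant by the Hilbert symbol $(a,-\det B)_2$. If $a$ is a unit congruent to~$1$ modulo the exponent of $\discr B$, the discriminant form does not change. Take $a=-1$ if $\det B\equiv1\bmod4$ or $c\equiv2\bmod8$. Take $a=5$ if $\det B\equiv2\bmod4$ or $c\equiv4\bmod8$. If $\det B\equiv3\bmod8$, take for $B'$ one of the unimodular lattices $[1,0,3]$, $[2,1,2]$. Their Hasse invariants differ by $(2,-3)_2=-1$.
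\end{proof}

\begin{proposition}\label{prop.embedding}
If $T'_2$ has a flexible orthogonal summand, then $S$ embeds primitively into a positive definite unimodular lattice of rank~$21$.
\end{proposition}

\begin{proof}
Consider the localizations of $T'(-1)$ and change two of them. At the infinite place, replace the form, which has exactly two negative squares, with the positive definite one. At~$2$, replace the flexible summand $B$ with~$B'$. Each change preserves the determinant and reverses the Hasse invariant, so that the product formula still holds.

Hence, there is a positive definite lattice~$K$ with the new localizations, see \cite[72:1 and 81:14]{OMeara}. By~\eqref{eq.discr}, we have $\discr K\cong-\discr S$. The graph of an anti-isometry defines the required extension of $S\oplus K$.
\end{proof}

\section{Minuscule orbits}\label{S.sperner}

In this section and the next, $S\subset U$ is as in Theorem~\ref{th.lattice}. Let
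\[
\varphi\colon U\otimes\Q\to V:=(U/S)\otimes\Q
\]
be the projection. Then $\dim V\ge2$ and $S=U\cap\ker\varphi$, so that $\varphi$ does not vanish on the vectors of square $1$ or~$2$. Write $U=U_0\oplus\Z^k$, where $U_0$ has no vectors of square~$1$, and let $S_0:=S\cap U_0$.

\subsection{Unit vectors}

\begin{lemma}\label{lem.units}
One has $|\CF(S)\smallsetminus\CF(S_0)|\le2k(21-k)+\frac12(k-1)^2$.
\end{lemma}

\begin{proof}
Let $\phi$ be the composition of~$\varphi$ with a generic linear functional. Fix one of the $2k$ unit vectors~$e$ and consider the roots $r\in U_0$ such that $e+r\in S$. Their pairwise products are nonpositive, since their differences lie in~$S$. They also satisfy $\phi(r)=-\phi(e)\ne0$. Hence, they are linearly independent, and there are at most $21-k$ of them.

The other vectors in question are sums of three unit vectors. The positive values $\phi(e)$ are $k$ distinct numbers. They satisfy at most $\frac14(k-1)^2$ relations $x+y=z$ with $x<y$, and each relation accounts for at most two vectors.
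\end{proof}

\subsection{The Sperner bound}\label{s.sperner}
A weight~$v$ of a simply laced root system is \emph{minuscule} if $|v\cdot r|\le1$ for all roots~$r$. All vectors $v\in\CF(U_0)$ have this property with respect to the roots of~$U_0$, as otherwise $U_0$ would have a unit vector.

The Weyl orbit~$O$ of a minuscule weight is the product of its projections to the irreducible components. A choice of positive roots makes $O$ a ranked poset. Its rank polynomial is the product of those of the factors. We use the following notation:
\begin{itemize}
\item $\binom mj$ is the orbit of the $j$-th fundamental weight of $A_{m-1}$, and $(m):=\binom m1$. The rank polynomial is the Gaussian binomial coefficient.
\item $\bv_n$ is the vector orbit of $D_n$, with the polynomial $t^{n-1}+\sum_{i=0}^{2n-2}t^i$.
\item $\bs_n$ is a half-spin orbit of $D_n$, with the polynomial $\prod_{i=1}^{n-1}(1+t^i)$.
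\end{itemize}
Let $w_j(O)$ be the sum of the $j$ largest coefficients of the rank polynomial. We call $w(O):=w_1(O)$ the \emph{width}. The nonzero minuscule orbits of $E_6$ and $E_7$ have sizes $27$ and $56$, respectively, and width~$3$.

\begin{lemma}[Stanley~\cite{Stanley}]\label{lem.sperner}
If a linear map does not vanish on any root, then any $j$ of its fibers contain at most $w_j(O)$ elements of~$O$ in total.
\end{lemma}

\begin{proof}
Compose the map with a generic functional and use the result to choose the positive roots. Then each fiber is an antichain. By~\cite{Stanley} (see also~\cite{Proctor}), the poset~$O$ is strongly Sperner: a union of $j$ antichains has at most $w_j(O)$ elements.
\end{proof}

\subsection{Niemeier lattices}\label{s.Niemeier}
If $U_0$ is even, then $\CF(S_0)=\varnothing$, and Lemma~\ref{lem.units} gives $|\CF(S)|\le280$. From now on, $U_0$ is odd, of rank $n=21-k$.

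The theta series of~$U_0$ is determined by $n$ and the number~$\rho$ of roots \cite[Chapter~7]{CS}. By Elkies~\cite{Elkies}, one has $\rho\ge2n(23-n)$. Hence,
\begin{equation}\label{eq.theta}
|\CF(U_0)|=\tfrac43n(n^2-69n+1208)-2(24-n)\rho\le\tfrac83n(n-8)(28-n).
\end{equation}

We use the description of~$U_0$ in \cite[Chapter~16]{CS}. Let $m:=k+3$, and let $\CN$ be an even unimodular neighbor of $U_0\oplus\Z^m$. It contains $D_m\subset\Z^m$ as a primitive sublattice, where $D_3=A_3$. Fix a unit vector $\varepsilon\in\Z^m$. The map
\[
v\mapsto u:=v+\varepsilon
\]
identifies $\CF(U_0)$ with the set of vectors $u\in\CN$ of square~$4$ projecting to~$\varepsilon$.

All components of the root system of~$\CN$ have the same Coxeter number~$q$. Let $R$ be the component containing~$D_m$. No root of~$\CN$ projects to~$\varepsilon$, since $U_0$ has no unit vectors. This leaves the following possibilities:
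\begin{equation}\label{eq.pairs}
D_3\subset A_{q-1},\qquad D_m=R,\qquad D_4\subset D_l,\qquad
D_5\subset E_6,\qquad D_6\subset E_7.
\end{equation}
In the third case, $l>4$ and $\varepsilon$ has half-integral standard coordinates in~$D_l$.

\begin{lemma}\label{lem.large}
If $q\ge9$, then $|\CF(S)|\le646$.
\end{lemma}

\begin{proof}
Call an orbit~$O$ \emph{thin} if every fiber of every map as in Lemma~\ref{lem.sperner} contains at most $\frac19|O|$ of its elements. A product with a thin factor is thin. So is a disjoint union of thin orbits of a root subsystem.

The orbits $\binom9j$, $j=1,2,3,4$, have widths $1,4,8,12$, and $w(\bs_6)=3$. All of them are thin, and so are the chains $(l)$, $l\ge9$. By branching, $\binom lj$ is thin for $l\ge9$, $0<j<l$, and $\bs_l$ is thin for $l\ge6$. The orbits of $E_6$ and $E_7$ are thin, and so are $\bv_l$ for $l\ge9$. Finally, $\bv_l^2$ has width $2l+2$ and is thin for $l\ge6$.

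Let $u=v+\varepsilon$ be minuscule in~$\CN$. We claim that the orbit of~$v$ is thin. The components of~$u$ outside~$R$ contribute their whole orbits as factors. Thus, the claim holds unless these components are all zero or consist of a single weight in $\bv_6$, $\bv_7$, or $\bv_8$.

If they are all zero, then $u$ is a minuscule weight of~$R$ of square~$4$. Its orbit is $\binom{16}8$, $\binom{18}6$, $\binom{25}5$, or $\bs_{16}$. The orbit of~$v$ is, respectively, $\binom{12}6$, $\binom{14}4$, $\binom{21}3$, or $\bs_{12}$, and it is thin. In the other case, the component of~$u$ in~$R$ has square~$3$. By Niemeier's list, the root system of~$\CN$ is $A_{11}+D_7+E_6$ and $R=A_{11}$. The orbit of~$v$ is $\binom84\bv_7$, of size $980$ and width~$74$. The claim follows.

If $u$ is not minuscule, it is a sum of two orthogonal roots. Both are in~$R$, as otherwise $U_0$ would have a unit vector. Go through~\eqref{eq.pairs}. In the first case, $k=0$, and these vectors form two orbits $\binom{q-4}2$ of total width at most $q-4\le21$. In the next two cases, there are no such vectors. In the last two cases, there are at most two.

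By~\eqref{eq.theta} and Lemma~\ref{lem.units}, the number of the other vectors in $\CF(S)$ is at most
\[
\tfrac8{27}(21-k)(13-k)(7+k)+2k(21-k)+\tfrac12(k-1)^2.
\]
This is less than $567$ for $k=0$ and less than $644$ for all $k\le21$, the maximum being at $k=3$.
\end{proof}

There are nine lattices~$U_0$ with $q\le8$. Their orbits are read off from the glue codes in \cite[Table~16.1]{CS} and listed in Table~\ref{tab.orbits}. An entry $a\times O:w$ stands for $a$ orbits of type~$O$ and width~$w$. In each row, the sizes of the orbits add up to the number given by~\eqref{eq.theta}. The last column is the resulting bound on $|\CF(S_0)|$.

\begin{table}[ht]
\caption{The orbits in $\CF(U_0)$ for $q\le8$}\label{tab.orbits}
\small
\renewcommand\arraystretch{1.4}
\begin{tabular}{ccllc}
\hline
$q$&$k$&Roots of $U_0$&Orbits and widths&Bound\\
\hline
4&0&$7A_3$&$14\times(4)^4:44$,\quad $7\times\binom42^3:38$&882\\
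5&0&$5A_4$&$20\times(5)^2\binom52:36$&720\\
6&0&$3A_5+D_4+A_1$&$6\times\binom62^2:29$,\quad $6\times(6)^2\bv_4:36$,\quad $2\times(1):1$,&620\\
&&&$2\times(2)(6)^3:54$,\quad $3\times(2)\binom63\bv_4:40$&\\
6&1&$4A_5$&$2\times\binom63^2:48$,\quad $8\times(6)^2\binom62:64$&608\\
6&1&$5D_4$&$10\times\bv_4^3:62$&620\\
7&0&$3A_6+A_2$&$6\times(7)\binom73:27$,\quad $2\times(7)^3:37$,&532\\
&&&$6\times(3)(7)\binom72:49$,\quad $2\times(3):1$&\\
8&0&$A_7+2D_5+A_3$&$4\times\binom82\bv_5:28$,\quad $2\times\bs_5^2:26$,\quad $\binom42\bv_5^2:62$,&482\\
&&&$\binom42\binom84:44$,\quad $4\times(4)(8)\bs_5:52$,\quad $2\times\binom42:2$&\\
8&1&$2A_7+D_5$&$2\times(8)^2\bv_5:60$,\quad $4\times\binom82\bs_5:42$,&456\\
&&&$4\times(8)\binom83:42$&\\
8&2&$2A_7+D_5$&$2\times\binom82^2:72$,\quad $2\times(8)^2\bs_5:92$,&456\\
&&&$2\times\binom84\bv_5:64$&\\
\hline
\end{tabular}
\end{table}

\begin{lemma}\label{lem.medium}
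If $6\le q\le8$, then $|\CF(S)|\le656$.
\end{lemma}

\begin{proof}
Table~\ref{tab.orbits} and Lemma~\ref{lem.units} settle all rows but $5D_4$. In that row, assume that $|\CF(S)|>656$. Then there are at least $19$ linearly independent roots $r\in U_0$ with $e+r\in S$. These roots and~$e$ span a hyperplane $H\subset U\otimes\Q$. Since $\rank S\le19$, the vectors $e+r$ span $S\otimes\Q$, so that $S\subset H$.

The hyperplane~$H$ contains four of the components~$D_4$, but not the fifth. The three nonzero minuscule orbits of the fifth component form a rescaled root system~$D_4$, and $H$ contains at most $12$ of its $24$ elements. Hence, one of the three orbits has at most four elements in~$H$.

The glue code of $6D_4$ is the hexacode, which has a word of weight~$4$ with any two prescribed nonzero entries. Therefore, this orbit is a factor of one of the ten orbits~$\bv_4^3$. The latter contributes at most $4w(\bv_4^2)=40$ vectors instead of~$62$, and $|\CF(S)|\le620-22+40<656$.
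\end{proof}

\section{The two remaining lattices}\label{S.small}

For $q=4$ or~$5$, we have $U=U_0$. We exploit the fact that $\dim V\ge2$.

\subsection{The root system $5A_4$}\label{s.A4}
Index the components by $i\in\Z/5$. Let $P_i\subset V$ be the image of the orbit $(5)$ of the $i$-th component. It consists of five distinct points with zero sum. Let $Q_i$ be the multiset of the ten sums of two distinct points of~$P_i$.

The glue code of $6A_4$ consists of the words $\bigl(a;(ax^2+bx+c)_{x\in\Z/5}\bigr)$. It follows that the twenty orbits form ten pairs $\pm O_{ij}$, one for each two-element subset $\{i,j\}\subset\Z/5$. The vectors in $S\cap O_{ij}$ are the solutions of an equation
\begin{equation}\label{eq.A4}
\pm x\pm y\pm z=p,\qquad x\in P_i,\quad y\in P_j,\quad z\in Q_l,\quad l:=\tfrac12(i+j),
\end{equation}
with fixed signs. Here, $p$ is the image of a nonzero vector orthogonal to all roots. Each three-element subset of $\Z/5$ occurs exactly once as $\{i,j,l\}$.

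Let $\nu_{ij}$ be the number of solutions of~\eqref{eq.A4}. For $i\ne j$, write $i\sim j$ if $P_i\cup P_j$ lies on a line.

\begin{lemma}\label{lem.A4}
If $i\not\sim j$, then $\nu_{ij}\le32$. If $i\sim j\not\sim l$, then $\nu_{ij}\le26$.
\end{lemma}

\begin{proof}
Let $t_a$ be the sum of the $a$ largest multiplicities in the multiset $\pm P_i\pm P_j$. The poset $\binom52$ is the union of two chains, of sizes $7$ and~$3$, and $\varphi$ is injective on each. Hence, $\nu_{ij}\le t_7+t_3$.

Assume that $i\not\sim j$. We use Ruzsa's inequality~\cite{Ruzsa}: if $|A|\ge|B|$ and $A+B$ is not contained in a line, then $|A+B|\ge|A|+2|B|-3$. Thus, our $25$ sums take at least $12$ values, and $t_7\le20$. At most one multiplicity equals~$5$. If $t_3>12$, there are multiplicities $5$ and~$4$. The former forces $P_j=\pm P_i$, and then the latter forces $P_i$ to be an arithmetic progression. This contradicts $i\not\sim j$, so $t_3\le12$.

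Assume that $i\sim j\not\sim l$, and let $\ell$ be the line containing~$P_i$. The five points of~$P_l$ are not all congruent modulo~$\ell$. Therefore, at most six of their pairwise sums lie in any coset of~$\ell$. Since $t_a$ is concave in~$a$, we obtain $\nu_{ij}\le2t_3\le2w_3\bigl((5)^2\bigr)=26$.
\end{proof}

If all five indices are equivalent, then $p$ is not on the common line, because $\dim V\ge2$. In this case, \eqref{eq.A4} has no solutions. Otherwise, by Lemma~\ref{lem.A4} and Table~\ref{tab.orbits},
\[
\sum\nu_{ij}\le320+4a-6b,
\]
where $a$ counts the pairs with $i\sim j\sim l$ and $b$ counts those with $i\sim j\not\sim l$. If $a>0$, there is an equivalence class of size $3$ or~$4$. Then $a=1$ or~$4$, respectively, and $b\ge2$. Hence, $|\CF(S)|=2\sum\nu_{ij}\le648$.

\subsection{The root system $7A_3$}\label{s.A3}
The components are indexed by the points of the Fano plane. We call its lines \emph{triads} and their complements \emph{tetrads}. The glue code of~$U$ is a self-dual code over $\Z/4$. Its words of norm~$3$ are
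\begin{itemize}
\item two opposite words with entries $\pm1$, supported on each tetrad, and
\item one word with entries~$2$, supported on each triad.
\end{itemize}
The code also contains the word $(2,\dots,2)$.

Let $P_i\subset V$ be the image of the orbit $(4)$ of the $i$-th component. It consists of four distinct points with zero sum. The six pairwise sums form a multiset $Q_i=\{\pm a,\pm b,\pm c\}$, where $a$, $b$, $c$ are distinct up to sign. If one of them, say~$c$, is zero, we call $P_i$ \emph{symmetric}. In this case, $P_i=\{\frac12(\pm a\pm b)\}$. A symmetric set not lying on a line is a \emph{parallelogram}.

For a tetrad~$J$, let $\nu(J)$ be the number of solutions of $\sum_{i\in J}\pm x_i=0$, $x_i\in P_i$, with the signs given by a code word. For a triad~$I$, let $\mu(I)$ be the number of solutions of $\sum_{i\in I}x_i=0$, $x_i\in Q_i$. Then
\begin{equation}\label{eq.A3}
|\CF(S)|=2\sum_J\nu(J)+\sum_I\mu(I).
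\end{equation}

For $i\ne j$, write $i\sim j$ if $P_i\cup P_j$ lies on a line or $P_i=P_j$ is a parallelogram. Accordingly, the equivalence class is called \emph{linear} or \emph{planar}. A triad or tetrad is \emph{pure} if it lies in one class, and \emph{mixed} otherwise. For the pure ones, we have
\begin{equation}\label{eq.pure}
\nu\le44,\ \mu\le38\quad\text{(linear)},\qquad
\nu=36,\ \mu=32\quad\text{(planar)}.
\end{equation}

Let $m_i(d)$ be the number of two-element subsets of~$P_i$ with the difference $\pm d$, and put $e_{ij}:=\sum_{\pm d}m_i(d)m_j(d)$. The sum of the squared multiplicities in $\pm P_i\pm P_j$ equals $16+2e_{ij}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq.CS}
\nu(\{i,j,i',j'\})^2\le(16+2e_{ij})(16+2e_{i'j'}).
\end{equation}

\begin{lemma}\label{lem.energy}
If $i\not\sim j$, then $e_{ij}\le8$. If $P_j$ lies on a line~$\ell$ and no three points of~$P_i$ are congruent modulo~$\ell$, then $e_{ij}\le6$.
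\end{lemma}

\begin{proof}
In the second statement, at most two of the six differences of~$P_i$ lie in~$\ell$, and $m_j\le3$.

For the first one, two sets on distinct lines have $e_{ij}=0$. So, assume that $P_i$ does not lie on a line. Then $m_i\le2$, and
\[
e_{ij}\le6+\sum_{m_i(d)=2}m_j(d).
\]
If $P_i$ is not a parallelogram, there is at most one such~$\pm d$, coming from a three-term progression. The inequality $e_{ij}>8$ would force $P_j$ to be a four-term progression with the step~$d$, but then $e_{ij}=2\cdot3+2=8$.

By symmetry and the second statement, it remains to consider two distinct parallelograms. If $e_{ij}>8$, they share a side~$a$, and the other side~$b$ of~$P_i$ is a diagonal of~$P_j$. Up to signs, the sides of~$P_j$ are $a$ and $a+b$, and again $e_{ij}=4+2+2=8$.
\end{proof}

\begin{lemma}\label{lem.tetrad}
A mixed tetrad~$J$ has $\nu(J)\le32$. If three of its indices are equivalent, then $\nu(J)\le24$.
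\end{lemma}

\begin{proof}
If no three indices are equivalent, split $J$ into two pairs of inequivalent indices and apply~\eqref{eq.CS}.

If three of the sets lie on a line, the fourth has at most two points on this line, since its sum is zero. Each point gives at most $w\bigl((4)^3\bigr)=12$ solutions.

If three of the sets equal a parallelogram~$P$, the multiplicities in $P+P+P$ are $9$ on~$P$ and at most~$3$ elsewhere. The fourth set shares at most two points with~$P$, so $\nu(J)\le2\cdot9+2\cdot3$.
\end{proof}

\begin{lemma}\label{lem.triad}
A mixed triad $I=\{1,2,3\}$ has $\mu(I)\le28$.
\end{lemma}

\begin{proof}
Assume first that two of the sets, say $P_1$ and $P_2$, lie on one line. At most four elements of~$Q_3$ are on this line, and only~$0$ can be repeated. Lemma~\ref{lem.sperner} applied to $\binom42^2$ gives $\mu(I)\le w_1+w_3=8+20$.

From now on, no two of the sets lie on one line. Choose a linear order on~$V$, and let $Q_i^+$ be the set of positive elements of~$Q_i$. It has two elements if $P_i$ is symmetric, and three otherwise. Put $c_{ij}:=|Q_i^+\cap Q_j^+|$. Call a triple in $Q_1^+\times Q_2^+\times Q_3^+$ \emph{additive} if one of its entries is the sum of the other two, and let $t$ be the number of such triples. There are $2t$ solutions with all $x_i\ne0$.

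\emph{No symmetric sets}: each $Q_i$ has six distinct elements. The solutions form an antichain in a product of three chains, so $\mu(I)\le w\bigl((6)^3\bigr)=27$.

\emph{One symmetric set}: let $Q_3^+=\{a,b\}$, and let $r(x)$ be the multiplicity of~$x$ in $Q_1+Q_2$. Then $\mu(I)=2\bigl(r(0)+r(a)+r(b)\bigr)$. Here, $r(0)$ is even and $r(x)\le5$ for $x\ne0$. If $\mu(I)>28$, then $r(0)=6$ and, say, $r(a)=5$. Thus, $Q_1=Q_2$ is an arithmetic progression, contrary to our assumption.

\emph{Two symmetric sets}, $P_1$ and $P_2$: we have $\mu(I)=4(c_{13}+c_{23})+2t$. In an additive triple, $x_3$ is $x_1+x_2$ or $|x_1-x_2|$, so $t\le8$. This suffices unless $Q_1^+\cup Q_2^+\subset Q_3^+$. In that case, if the largest element of $Q_3^+$ belongs to $Q_1^+\cup Q_2^+$, then at least two of the four sums are too large. If it does not, then $Q_1^+=Q_2^+$ and two of the differences vanish. Either way, $t\le6$ and $\mu(I)\le28$.

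\emph{Three symmetric sets}: we have $\mu(I)=8+4s+2t$, where $s:=c_{12}+c_{13}+c_{23}$. Since $I$ is mixed, $s\le4$. We need to show that $t\le10-2s$, which is clear for $s\le1$.

If $s=2$, each of the two coincidences gives two triples with a repeated entry, at most one of them additive. These four triples are distinct, so $t\le6$.

If $s=3$, there are two patterns. The first one is $Q_i^+=\{a,b_i\}$, where we can assume that $b_1$, $b_2$ are not proportional to~$a$. The triples $(a,a,a)$, $(b_1,a,a)$, $(a,b_2,a)$ are not additive, and neither is one of $(a,a,b_3)$, $(b_1,a,b_3)$. So, $t\le4$. The second pattern is $\{a,b\}$, $\{b,c\}$, $\{c,a\}$. Six of the triples have a repeated entry, and they correspond to the six possible relations $y=2x$ among $a$, $b$, $c$. At most one relation holds, as $a$, $b$, $c$ are not all proportional. So, $t\le3$.

If $s=4$, the sets are $\{a,b\}$, $\{a,b\}$, $\{a,b'\}$, with $a$, $b$ linearly independent. An additive triple must end with~$b'$, and $t\le2$.
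\end{proof}

\subsection{End of the proof of Theorem~\ref{th.lattice}}\label{s.end}
In view of Lemmas~\ref{lem.large} and~\ref{lem.medium} and \S\ref{s.A4}, we can assume that $U$ is as in \S\ref{s.A3}. We estimate the terms in~\eqref{eq.A3} by~\eqref{eq.pure} and Lemmas~\ref{lem.tetrad} and~\ref{lem.triad}.

Two pure triads lie in one class of at least five points, and any five points contain a tetrad. Hence, if there are no pure tetrads, then
\[
|\CF(S)|\le14\cdot32+38+6\cdot28=654.
\]
Otherwise, let $C$ be the class containing a tetrad. If $C$ is linear, let $\ell$ be its line.

\emph{The case $|C|=4$.} Each of the six other tetrads has two points in~$C$. So does each triad except the complement of~$C$. If all six tetrads have $\nu\le28$, then
\[
|\CF(S)|\le2(44+6\cdot28)+38+6\cdot28=630.
\]
So, assume that one of them has $\nu>28$. By~\eqref{eq.CS}, we have $e_{ij}>6$ for some $i\notin C$, $j\in C$.

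If $C$ is planar, Lemma~\ref{lem.energy} shows that $P_i$ does not lie on a line. Hence, the complement of~$C$ is not a linear triad, and
\[
|\CF(S)|\le2(36+6\cdot32)+32+6\cdot28=656.
\]
If $C$ is linear, the same lemma shows that $P_i\equiv\{x,x,x,-3x\}\bmod\ell$ with $x\notin\ell$. Then $Q_i$ does not meet~$\ell$, so that two of the triads through~$i$ have $\mu=0$. Thus,
\[
|\CF(S)|\le2(44+6\cdot32)+38+4\cdot28=622.
\]

\emph{The case $|C|=5$.} One tetrad and two triads are pure, and four tetrads have three points in~$C$. Hence,
\[
|\CF(S)|\le2(44+4\cdot24+2\cdot32)+2\cdot38+5\cdot28=624.
\]

\emph{The case $|C|=6$.} Let $i\notin C$. Three tetrads and four triads are pure. If $C$ is planar, then
\[
|\CF(S)|\le2(3\cdot36+4\cdot24)+4\cdot32+3\cdot28=620.
\]
If $C$ is linear and $P_i\cap\ell=\varnothing$, the four mixed tetrads have $\nu=0$, and $|\CF(S)|\le500$. Otherwise, $P_i\equiv\{0,x,y,z\}\bmod\ell$, where at most one of $x$, $y$, $z$ is in~$\ell$. Then $Q_i$ has at most two elements on~$\ell$, and each mixed triad has $\mu\le2w\bigl(\binom42^2\bigr)=16$. Thus,
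\begin{equation}\label{eq.656}
|\CF(S)|\le2(3\cdot44+4\cdot24)+4\cdot38+3\cdot16=656.
\end{equation}

\emph{The case $|C|=7$.} The sets~$P_i$ span~$V$, so $C$ is planar and $\dim V=2$. We have $|\CF(S)|=14\cdot36+7\cdot32=728$.

Take the sides of the parallelogram for a basis of~$V$. The coordinates of~$\varphi$ are then the products with two orthogonal vectors $k_1$, $k_2$, all of whose components are in $\binom42$. These vectors have square~$7$, and they lie in~$U$ because $(2,\dots,2)$ is a code word. The lattice $[7,0,7]$ has no proper integral extensions of finite index, as $-1$ is not a square modulo~$7$. Hence, $S^\perp=[7,0,7]$ and $\discr S\cong(\Z/7)^2$.
\qed

\section{Proofs of the principal results}\label{S.proofs}

We keep the notation $S$ and $T'$ of \S\ref{s.neighbor}.

\subsection{Proof of the bound in Theorem~\ref{th.complex}}\label{proof.complex}
By Lemma~\ref{lem.17}, we can assume that $\rank T'=2$ or~$3$. In view of Lemma~\ref{lem.S}, Proposition~\ref{prop.embedding}, and Theorem~\ref{th.lattice}, it suffices to find a flexible summand in~$T'_2$. If $\rank T'=2$, then $\det T'=n(N)$, and Lemma~\ref{lem.flexible} applies.

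If $\rank T'=3$, we only need $4\nmid n(N)$. There are three possibilities for the Jordan decomposition of~$T'_2$, where $a$, $b$, $c$ denote units.
\begin{itemize}
\item $T'_2=[a]\oplus[b]\oplus[c]$. Two of the units are congruent modulo~$4$, giving a summand of determinant $1\bmod4$.
\item $T'_2=[a]\oplus[b]\oplus[2c]$. The summand $[b]\oplus[2c]$ is flexible.
\item $T'_2=B\oplus[2c]$, where $B=[2,1,2]$ or~$\bU$. The former lattice is flexible. In the latter case, let $u_1$, $u_2$ be the standard basis of~$\bU$, and let $w$ generate $[2c]$. Then $u_1+u_2$ and $u_1+w$ span a summand of determinant $4c-1\equiv3\bmod8$.\qed
\end{itemize}

\subsection{Real structures}\label{s.real}
Let $X$ be a real quartic with more than $656$ real conics, and take $N:=\NS_\R(X)$. Let $\bL_\pm\subset\bL$ be the eigenlattices of~$\tau_*$, and put $r:=\rank\bL_+$. We recall the following facts from Nikulin~\cite{Nikulin}:
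\begin{itemize}
\item $\bL_+$ has one positive square, and its discriminant is $2$-elementary;
\item $X_\R$ has Euler characteristic $2r-20$;
\item if $\bL_+=[2]$ or $\bU(2)$, then $X_\R$ is connected, of genus $10$ or~$9$, respectively.
\end{itemize}

The lattice~$\bL_-$ has two positive squares, whereas $N\subset\bL_-$ has one. Hence, $\rank S\le20-r$, and Lemma~\ref{lem.17} gives $r\le2$. Therefore, $X_\R\ne\varnothing$ and
\begin{equation}\label{eq.L+}
\bL_+\cong[2],\quad\bU,\quad[2]\oplus[-2],\quad\text{or}\quad\bU(2).
\end{equation}
Note that $\bL_+\subset N^\perp\subset T'$.

\begin{lemma}\label{lem.rigid}
Under these assumptions, $T'_2$ has no flexible orthogonal summand.
\end{lemma}

\begin{proof}
Otherwise, by Proposition~\ref{prop.embedding} and Theorem~\ref{th.lattice}, we have $\rank T'=2$ and $\discr T'\cong(\Z/7)^2$. Thus, all products in~$T'$ are divisible by~$7$. On the other hand, $\rank S=19$ forces $r=1$, so that $T'$ contains a root.
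\end{proof}

\subsection{Proof of the bound in Theorem~\ref{th.real}}\label{proof.real}
Assume that $X$ has more than $656$ real conics. Since $X_\R\ne\varnothing$, each class in~$N$ is represented by a real divisor. There are no real curves of odd degree, so $h\cdot N\subset2\Z$, and $T'$ is odd by Lemma~\ref{lem.S}. The hypothesis on~$X_\R$ rules out $\bU(2)$ in~\eqref{eq.L+}. Hence, $T'$ contains a root~$\delta$.

Suppose that $\delta\cdot y$ is odd for some $y\in T'$ of odd square. Then $\delta$ and~$y$ span a sublattice of determinant $2y^2-(\delta\cdot y)^2\equiv1\bmod4$. It is an orthogonal summand of~$T'_2$.

Otherwise, $\delta\cdot T'\subset2\Z$, because an odd lattice is generated by its vectors of odd square. Then $T'=\Z\delta\oplus T''$ with $T''$ odd, and $T'_2$ has a summand $[2]\oplus[a]$ with $a$ a unit.

Both summands are flexible by Lemma~\ref{lem.flexible}. This contradicts Lemma~\ref{lem.rigid}.
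\qed

\subsection{Proof of Addendum~\ref{ad.rest}}\label{proof.rest}
The Euler characteristic is found in \S\ref{s.real}, and $\rank N\ge19$ by Lemma~\ref{lem.17}. If $\rank N=19$, then $4\mid n(N)$ by \S\ref{proof.complex} and Lemma~\ref{lem.rigid}.

If $\rank N=20$, then $r=1$, and $T'$ is a positive definite lattice of rank~$2$ containing a root. The argument of \S\ref{proof.real} shows that $T'$ is even. Hence, it is the transcendental lattice, and it has the form $[2,0,c]$ or $[2,1,c]$ with $c$ even. Lemmas~\ref{lem.flexible} and~\ref{lem.rigid} leave only the residues in the statement.
\qed

\subsection{The examples}\label{s.examples}
The existence of a real quartic with $656$ real conics is due to Degtyarev~\cite{D.quartics}. We give a construction in the present terms, which shows that the hypotheses of our theorems can be met.

\begin{lemma}\label{lem.realization}
Let $S$ be a positive definite lattice of rank~$19$ without vectors of square $1$ or~$2$. Let $T'$ be an odd positive definite lattice of rank~$2$ with $\discr T'\cong\discr S$. Then there is a quartic~$X$ without curves of odd degree that has $|\CF(S)|$ conics and $n(\NS(X))=\det S$. If $T'$ contains a root, then $X$ can be chosen real, with all conics real and $X_\R$ connected of genus~$10$.
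\end{lemma}

\begin{proof}
Glue $T'$ and $S(-1)$ to a unimodular lattice~$M'$, and put $M:=\Z\hbar\oplus M'$ with $\hbar^2=1$. The signature of~$M$ is $(3,19)$, so $M$ has an even unimodular neighbor~$\bL$.

The vectors in $\bL\smallsetminus M$ are halves of characteristic vectors of~$M$. Since $T'$ is odd, none of them is orthogonal to~$T'$. Thus, the lattice $N:=\bL\cap T'^\perp$ is the even sublattice of $\Z\hbar\oplus S(-1)$. With $h:=2\hbar$, all its classes have even degree. It has neither $(-2)$-classes of degree~$0$ nor isotropic classes of degree~$2$. By the surjectivity of the period map and~\cite{SD}, the pair $(N,h)$ is the polarized N\'eron--Severi lattice of a quartic.

A root $\delta\in T'$ lies in~$\bL$. The involution $x\mapsto-x+(x\cdot\delta)\delta$ has the invariant lattice $[2]$, acts as $-1$ on~$N$, and reverses the orientation of the period plane $T'\otimes\R$. By~\cite{Nikulin} (see also~\cite{DIS}), it is induced by the complex conjugation of a real quartic.
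\end{proof}

Let $U$ be as in \S\ref{s.A3}, with each $A_3$ realized in~$\Z^4$. Consider the root $r:=(1,-1,0,0)$ of the seventh component. Let $k\in U$ be the vector whose first six components are $\frac12(3,1,-1,-3)$ and whose seventh component is $\frac12(1,-1,1,-1)$. These two vectors span $K\cong[2,1,31]$, which is primitive because $\det K=61$ is a prime.

For $S:=K^\perp$, we can take $\varphi(x)=(x\cdot k-\frac12x\cdot r,\,x\cdot r)$. Then
\[
P_1=\dots=P_6=\bigl\{(\pm\tfrac12,0),(\pm\tfrac32,0)\bigr\},\qquad
P_7=\bigl\{(\pm\tfrac12,0),(0,\pm1)\bigr\}.
\]
Each set has four distinct points, so $S$ has no roots. Every estimate in~\eqref{eq.656} is an equality, so $|\CF(S)|=656$.

Since $-1$ is a square modulo~$61$, we have $\discr S\cong-\discr K\cong\discr K$. Lemma~\ref{lem.realization} with $T':=K$ gives a real quartic with $656$ real conics and $n=61$. It has no lines, so all conics are irreducible. Its transcendental lattice is the even sublattice $[2,0,122]$ of~$K$.

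Likewise, let $K=[7,0,7]\subset U$ be as in the case $|C|=7$ of \S\ref{s.end}. Again, $\discr K\cong-\discr K$, and Lemma~\ref{lem.realization} gives a quartic with $728$ conics and $n=49$. This completes the proofs of Theorems~\ref{th.real} and~\ref{th.complex}.
\qed

\begin{thebibliography}{99}

\bibitem{BB}
W.~Barth and Th.~Bauer, \emph{Smooth quartic surfaces with 352 conics}, Manuscripta Math. \textbf{85} (1994), 409--417.

\bibitem{Bauer}
Th.~Bauer, \emph{Quartic surfaces with 16 skew conics}, J. Reine Angew. Math. \textbf{464} (1995), 207--217.

\bibitem{CS}
J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem{D.sextics}
A.~Degtyarev, \emph{Conics in sextic $K3$-surfaces in $\mathbb P^4$}, arXiv:2010.07412.

\bibitem{D.Kummer}
A.~Degtyarev, \emph{Conics in Kummer quartics}, arXiv:2108.11181.

\bibitem{D.quartics}
A.~Degtyarev, \emph{Conics on smooth quartic surfaces}, arXiv:2407.00493.

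\bibitem{DIS}
A.~Degtyarev, I.~Itenberg, and A.~S. Sert\"oz, \emph{Lines on quartic surfaces}, Math. Ann. \textbf{368} (2017), 753--809.

\bibitem{DGS}
P.~Delsarte, J.~M. Goethals, and J.~J. Seidel, \emph{Bounds for systems of lines, and Jacobi polynomials}, Philips Res. Rep. \textbf{30} (1975), 91--105.

\bibitem{Elkies}
N.~D. Elkies, \emph{Lattices and codes with long shadows}, Math. Res. Lett. \textbf{2} (1995), 643--651.

\bibitem{Kondo}
S.~Kond\=o, \emph{Niemeier lattices, Mathieu groups, and finite groups of symplectic automorphisms of $K3$ surfaces}, Duke Math. J. \textbf{92} (1998), 593--603.

\bibitem{Nikulin}
V.~V. Nikulin, \emph{Integer symmetric bilinear forms and some of their geometric applications}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979), 111--177.

\bibitem{Nishiyama}
K.~Nishiyama, \emph{The Jacobian fibrations on some $K3$ surfaces and their Mordell--Weil groups}, Japan. J. Math. \textbf{22} (1996), 293--347.

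\bibitem{OMeara}
O.~T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem{Proctor}
R.~A. Proctor, \emph{Representations of $\mathfrak{sl}(2,\C)$ on posets and the Sperner property}, SIAM J. Algebraic Discrete Methods \textbf{3} (1982), 275--280.

\bibitem{Ruzsa}
I.~Z. Ruzsa, \emph{Sum of sets in several dimensions}, Combinatorica \textbf{14} (1994), 485--490.

\bibitem{SD}
B.~Saint-Donat, \emph{Projective models of $K$-$3$ surfaces}, Amer. J. Math. \textbf{96} (1974), 602--639.

\bibitem{Stanley}
R.~P. Stanley, \emph{Weyl groups, the hard Lefschetz theorem, and the Sperner property}, SIAM J. Algebraic Discrete Methods \textbf{1} (1980), 168--184.

\end{thebibliography}

\end{document}
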